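\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hx}{\hat{\xi}}
\newcommand{\rf}{\mathrm{ref}}

\begin{document}

\title[Fluctuation modes in the truncated Wigner approximation]{Fluctuation modes in truncated Wigner simulations of a one-dimensional Bose gas: the truncation error and its removal by weighted noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how a truncated Wigner simulation of a one-dimensional Bose gas, held by a trap and an optical lattice in a periodic box, depends on the $M$ modes that receive vacuum noise. For plane-wave, trap and Bogoliubov modes, the first quantum correction to the density has an error of order $1/M$, which we find in closed form. The noise screens the trap, the lattice and the interaction by a common factor, and it adds a spurious density that depends on the basis. We give an example in which no selection of $M$ quasi-particle modes with half a quantum each improves on this rate. Changing the variances does improve it. For Bogoliubov modes and a smoothly varying potential, explicit non-negative weights reduce the error to any prescribed power of $1/M$, with the Gross-Pitaevskii equation left unchanged. As a result, for every $\delta>0$, at most $N^{\delta}$ noise modes reproduce the exact many-body density per particle with error $O(N^{-2+\delta})$, at fixed time and fixed mean-field coupling.
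\end{abstract}

\maketitle

\section{Introduction}

Quantum fluctuations can change the transport of a one-dimensional (1D) Bose gas qualitatively. A well-known case is the damping of dipole oscillations in a shallow optical lattice \cite{Fertig}, which the Gross-Pitaevskii (GP) equation alone does not describe. The truncated Wigner approximation (TWA) \cite{Steel,Sinatra,Polkovnikov,Blakie} includes such effects by averaging solutions of
\begin{equation}\label{gp}
i\partial_t\Psi=\left[-\tfrac12\partial_x^2+V(x,t)+g|\Psi|^2\right]\Psi,\qquad \Psi(x,0)=\sqrt N\phi_0(x)+\xi(x)
\end{equation}
over a Gaussian random field $\xi$. Here $\hbar=m=1$, and $\phi_0$ is the normalized condensate wave function. Conventionally, $\xi$ contains half a quantum in each of $M$ chosen modes.

Both the number and the type of the modes affect the outcome. Sinatra, Lobo and Castin \cite{Sinatra} compared the TWA with Bogoliubov theory on a fixed grid and concluded that $M$ should be smaller than $N$. Ruostekoski and Isella \cite{RI} found that too few modes underestimate the damping substantially. Xiong, Yang and Benedict \cite{Xiong} compared plane-wave (PW), harmonic-oscillator and self-consistent Bogoliubov (SCB) modes numerically at $M=191$, propagating the field in the full space. They found basis-dependent results, including long density tails with PW modes, and suggested that SCB modes are the most reliable. Their study gives neither the size of the error nor its dependence on $M$.

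Recent work treats the cutoff by changing the equation of motion. Ng, Kruk and Deuar \cite{Ng} tune the bare coupling and density to match the energy of a uniform gas, and Moss \cite{Moss} adds effective-action terms for the modes beyond the cutoff. In exact diagonalization of 1D contact gases, a running coupling or a transcorrelated Hamiltonian improves the convergence of energies from $M^{-1}$ to $M^{-3}$ \cite{Ernst,Jeszenszki}. On the many-body side, the mean-field limit with contact interactions has been proved \cite{Ammari,Rosenzweig}, and higher orders in $1/N$ are known for bounded interactions \cite{Bossmann}. We know of no earlier error law for the choice of noise modes in a driven, non-uniform gas.

In this paper we derive that law for the scheme of \cite{Xiong}. The leading error is of order $1/M$ for all three types of mode, the SCB modes included. We then show that it is removed by weighting the modes, and that a change of basis cannot in general remove it. Finally we bound the distance between the weighted TWA and the exact quantum dynamics. The high-energy analysis uses the ideas of adiabatic mode expansions \cite{Parker} and of perturbation theory with growing gaps \cite{Howland,Nenciu}. The weights are a form of Richardson extrapolation \cite{Richardson}, carried out within a single ensemble.

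Section \ref{model} defines the schemes and analyses the high-energy modes. Section \ref{disc} gives the results and section \ref{conc} the conclusions. The many-body estimate is proved in the appendix.

\section{Simulation schemes and analytical methods}\label{model}

We work on a ring of length $L$, as in a simulation based on fast Fourier transforms, and put $g=\lambda/N$ with $\lambda>0$ fixed. The real potential $V$ is smooth in $x$ and equals $V_0(x)$ for $t<0$. It is smooth in time except at finitely many break points $0=t_0<t_1<\dots$, where it and its derivatives have one-sided limits. This covers a lattice ramp followed by a sudden displacement of the trap, provided the trap is rounded off at the edge of the box. We call the protocol \emph{smooth} if $V$ is smooth at all times, including $t=0$.

The observable is $\int f\hat\Psi^\dagger\hat\Psi\,dx$ at a fixed time $t$ which is not a break point, with $f$ real and smooth. The centre of mass corresponds to $f=x$ away from the edge. Constants in our estimates may depend on $L,\lambda,V,f,t$ and on the order of an expansion, but never on $M$ or $N$.

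Let $\phi_0>0$ be the GP ground state in $V_0$, and let $\phi(x,t)$ be its evolution with coupling $\lambda$. Adding a function of time to $V$ only changes a global phase. We use this freedom to make the initial chemical potential zero and the spatial mean of $V$ constant. Then $V+2\lambda|\phi|^2=\omega+W$, where $\omega$ is constant and $W$ has zero mean. Linearized fluctuations $Z=(u,v)$ obey $i\dot Z=\cL Z$, with
\begin{equation}\label{bdg}
\cL=\begin{pmatrix}T+W&\Delta\\-\Delta^*&-T-W\end{pmatrix},\qquad T=-\tfrac12\partial_x^2+\omega,\qquad \Delta=\lambda\phi^2 .
\end{equation}
The propagator $S(t,s)$ is bounded on every Sobolev space and conserves the form $\langle Z,\sigma_3Z'\rangle$. If $Z$ is a solution, so is $\bar Z=(v^*,u^*)$.

We number the cases as in \cite{Xiong}. Case I has no noise and gives $NF_0$, where $F_0=\int f|\phi(t)|^2dx$. In the other cases the modes $Z_j=(u_j,v_j)$, $j=0,1,\dots$, are ordered by energy and satisfy $\|u_j\|^2-\|v_j\|^2=1$. They come from a reference operator $\cL_\rf$, which is \eqref{bdg} with $(W,\Delta)$ replaced by $(U,\Delta_\rf)$.

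In case II (PW modes), $U=\Delta_\rf=0$ and $v_j=0$. In case III (trap eigenmodes, the counterpart of oscillator modes in a box), $U$ is $V_0$ minus its mean, $\Delta_\rf=0$ and $v_j=0$. In case IV (SCB modes), $\cL_\rf=\cL(0-)$ and $Z_0=(\phi_0,0)$. The other SCB modes are the positive-energy eigenvectors, with both components projected orthogonally to $\phi_0$.

We use the following standard facts about case IV \cite{CastinDum}. The spectrum of $\cL_\rf$ is real and symmetric, and zero has algebraic multiplicity two. The modes define a bounded Bogoliubov transformation, and
\begin{equation}\label{complete}
\sum_j\left(|u_j\rangle\langle u_j|-|v_j^*\rangle\langle v_j^*|\right)=1 .
\end{equation}

Take $M=2n+1$, independent complex Gaussian variables with $\langle|\alpha_j|^2\rangle=1/2$, and weights $0\le w_j\le2$. The noise and the TWA estimate are
\begin{align}
\xi&=\sum_{j<M}\sqrt{w_j}\,(\alpha_ju_j+\alpha_j^*v_j^*),\label{noise}\\
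F_{\rm TW}&=\int f\Big[\langle|\Psi(x,t)|^2\rangle-\tfrac12\sum_{j<M}w_j\big(|u_j|^2-|v_j|^2\big)_{t=0}\Big]dx .\label{est}
\end{align}
As in \cite{Xiong}, the virtual particles are subtracted from the modes to which they were added, and \eqref{gp} is not projected. The conventional scheme has $w_j=1$.

For a source $\Sigma(x,s)$, let $\eta$ solve $i\dot\eta=(T+W)\eta+\Delta\eta^*+\Sigma$ with $\eta(0)=0$. We define the response
\begin{equation}\label{resp}
\cR[\Sigma]=2\,{\rm Re}\langle f\phi(t),\eta(t)\rangle=2\,{\rm Im}\int_0^t\langle\chi(s),\Sigma(s)\rangle\,ds .
\end{equation}
Here $i\dot\chi=(T+W)\chi-\Delta\chi^*$ and $\chi(t)=f\phi(t)$. The second form follows by differentiating ${\rm Re}\langle\chi,\eta\rangle$. Since $\chi$ is smooth in $x$, $\cR$ is bounded on $L^1$. Also $\cR[\phi]=0$, because this source only changes the global phase.

\begin{lemma}\label{expand}
$F_{\rm TW}=NF_0+\sum_{j<M}w_jc_j+O(M^2/N)$, where, with $Z_j(s)=S(s,0)Z_j$,
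\begin{align}
c_j={}&\tfrac12\int f\big[(|u_j|^2+|v_j|^2)_{s=t}-(|u_j|^2-|v_j|^2)_{s=0}\big]dx\nonumber\\
&+\lambda\cR\big[(|u_j|^2+|v_j|^2)\phi+u_jv_j^*\phi^*\big].\label{cj}
\end{align}
\end{lemma}

\begin{proof}
The cubic Schr\"odinger equation on a ring can be solved in $L^2$ by a contraction argument, with a time step that depends only on the $L^2$ norm \cite{Bourgain}. A bounded potential adds a bounded linear term to that argument. The fixed-point map is polynomial and the norm is conserved. Hence $\int f|\Psi(t)|^2dx/N$ is a real-analytic function of $\Psi(0)/\sqrt N$, with derivatives bounded on bounded sets. It grows at most quadratically, so its cubic Taylor polynomial at $\phi_0$ has remainder at most $C\|\xi\|^4/N^2$ for every $\xi$.

Odd terms average to zero, and $\langle\|\xi\|^4\rangle\le CM^2$. After multiplication by $N$, the quadratic term is $\int f|\xi(t)|^2dx+\lambda\cR[2|\xi|^2\phi+\xi^2\phi^*]$, with $\xi$ evolved linearly. Averaging gives \eqref{cj}.
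\end{proof}

We now describe the high modes. Let $e_k=e^{ikx}/\sqrt L$ and $T_k=k^2/2+\omega$. We say that an operator has \emph{order} $-r$ if it is bounded from $H^s$ to $H^{s+r}$ for all $s$. Let $K^{-j}$ be the Fourier multiplier equal to $k^{-j}$ for $|k|>k_*$ and zero otherwise, where $k_*$ is a large constant. Put $D_0(\tau)=e^{-i\sigma_3T\tau}$.

\begin{lemma}\label{adiab}
Fix $r\ge3$. On each interval where $V$ is smooth there are an invertible operator $\cA(t)$ and a Fourier-diagonal operator $\cE(t)$ such that $i\dot\cA+\cA\cE-\cL\cA$ has order $-r$ and $\cE-\sigma_3T$ has order $-1$. They depend only on $W$, $\Delta$ and their derivatives at time $t$. Moreover $\cA=1+X+X'$, where
\begin{equation}\label{X}
X=\begin{pmatrix}a_1K^{-1}&-\Delta K^{-2}\\-\Delta^*K^{-2}&-a_1^*K^{-1}\end{pmatrix},\qquad \partial_xa_1=-iW,\qquad\int a_1dx=0 .
\end{equation}
The remainder $X'$ is a finite sum of smooth functions times $K^{-j}$, with $j\ge2$ in the diagonal blocks and $j\ge3$ in the other blocks.
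\end{lemma}

\begin{proof}
The function $e^{-i\int(T_k+\theta)dt}\,e_k\,(a,b)$ solves $i\dot Z=\cL Z$ if
\begin{align*}
ika'+i\dot a+\tfrac12a''+(\theta-W)a-\Delta b&=0,\\
(k^2+2\omega+\theta+W)b-ikb'+i\dot b-\tfrac12b''+\Delta^*a&=0 .
\end{align*}
Insert $a=1+\sum_{j\ge1}a_jk^{-j}$, $b=\sum_{j\ge2}b_jk^{-j}$ and $\theta=\sum_{j\ge0}\theta_j(t)k^{-j}$, with $\int a_jdx=0$. At order $k^{-j}$, the first equation gives $ia_{j+1}'+\theta_j$ in terms of earlier coefficients. Its mean fixes $\theta_j$ and the rest fixes $a_{j+1}$. The second equation gives $b_{j+2}$. The first step yields $\theta_0=0$, $a_1'=-iW$ and $b_2=-\Delta^*$.

Truncate the series after order $r+2$. For $|k|>k_*$, let $\cA$ map $(e_k,0)$ to $\tilde Z_k=e_k(a,b)$ and $(0,e_{-k})$ to $e_{-k}(b^*,a^*)$. The corresponding entries of $\cE$ are $T_k+\theta$ and $-T_k-\theta^*$. On the remaining modes put $\cA=1$ and $\cE=\sigma_3T$. The residual then has order $-r$.

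For large $k_*$ we have $\|\cA-1\|\le1/2$ on $L^2$. Iterating $\cA^{-1}=1-(\cA-1)\cA^{-1}$, and the same identity for the adjoint, shows that $\cA^{-1}$ is bounded on every $H^s$.
\end{proof}

With $D(t,s)=\exp(-i\int_s^t\cE\,d\tau)$, Duhamel's formula gives on such an interval
\begin{equation}\label{prop}
S(t,s)=\cA(t)D(t,s)\cA(s)^{-1}+(\text{order }-r).
\end{equation}
It follows, also across break points, that $S(t,s)-D_0(t-s)$ has order $-1$ and that the off-diagonal blocks of $S$ have order $-2$.

We call the pair $j=2l-1,2l$ the $l$th \emph{shell}, and put $k_l=2\pi l/L$. Summing over this pair, define
\[
\Pi_l^+=\sum|Z_j\rangle\langle Z_j|\sigma_3,\qquad \Pi_l^-=-\sum|\bar Z_j\rangle\langle\bar Z_j|\sigma_3 .
\]
Let $\pi_l^+$ and $\pi_l^-$ project onto $e_{\pm k_l}$ in the upper and the lower component respectively. Let $\cA_\rf$ be the time-independent operator of lemma \ref{adiab} for $\cL_\rf$.

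\begin{lemma}\label{shell}
In cases II--IV, $\Pi_l^\pm=\cA_\rf\pi_l^\pm\cA_\rf^{-1}+O(l^{-r})$ in trace norm. Also $\|v_j(s)\|=O(j^{-2})$, uniformly for $0\le s\le t$.
\end{lemma}

\begin{proof}
The operator $\cL_\rf$ is a bounded perturbation of $\sigma_3T$, whose gaps grow like $l$. For large $l$, a circle passing midway between $T_{k_l}$ and $T_{k_{l+1}}$ and centred at zero therefore encloses $4l+2$ eigenvalues of both operators. So the $l$th shell consists of the two eigenvalues near $T_{k_l}$. In case IV the projection orthogonal to $\phi_0$ changes the eigenvectors by less than any power of $1/l$, because $\phi_0$ is smooth. We may thus treat $\Pi_l^\pm$ as spectral projectors.

Write $\cA_\rf^{-1}\cL_\rf\cA_\rf=\cE+G$, with $G$ of order $-r$, and put $\pi=\pi_l^\pm$. On a circle of radius $cl$ around $\pm T_{k_l}$, with $c$ small, the resolvents of $\cE$ and $\cE+G$ are $O(1/l)$. By the resolvent identity, the difference $d$ of their spectral projectors satisfies $\|d\|=O(1/l)$. Since $\|G\pi\|+\|\pi G\|=O(l^{-r})$, the same identity gives $\|d\pi\|+\|\pi d\|=O(l^{-r})$. The relation $d=\pi d+d\pi+d^2$ now yields $\|d\|=O(l^{-r})$, and $d$ has rank at most four.

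By \eqref{X}, $\|v_j(0)\|$ and $\|u_j(0)\|_{H^{-2}}$ are $O(j^{-2})$. The orders of the blocks of $S$ give the last claim.
\end{proof}

\section{Results and discussion}\label{disc}

We begin with the conventional scheme. Put
\[
F_1^{(M)}=\sum_{j<M}c_j,\qquad k_c=\frac{\pi M}{L},\qquad\kappa=\frac1{\pi k_c}.
\]
Let $\delta W_0=W(0+)-U$. For $i\ge1$, let $\delta W_i$ be the jump of $V$ at $t_i$. With Fourier coefficients $\delta W_i(q)$, define
\begin{align}
B(x,t)&=\sum_{t_i<t}\sum_{q\ne0}\delta W_i(q)\,d_q(t-t_i)\cos[k_cq(t-t_i)]\,e^{iqx},\label{pulse}\\
d_q(\tau)&=\frac{2\pi}{qL}\,\frac{\sin(q^2\tau/2)}{\sin(\pi q\tau/L)} .\nonumber
\end{align}
The factor $d_q$ is a Dirichlet kernel, with $|d_q|\le1$ and $d_q(0)=1$.

\begin{theorem}\label{law}
In each of cases II--IV, $F_1^{(M)}$ has a limit $F_1$, and
\begin{align}
F_1^{(M)}-F_1&=-\kappa\Gamma+\frac\kappa2\int fB(x,t)\,dx+O(M^{-2}),\label{main}\\
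\Gamma&=\lambda\cR\big[(V+\lambda|\phi|^2)\phi\big]+\frac12\int f\,[W(t)-U]\,dx .\label{Gamma}
\end{align}
The limit is the same in cases II and III.
\end{theorem}

\begin{proof}
Let $Q_n$ project onto $|k|>k_n$, and put $J_n=\sigma_3Q_n$. The omitted modes are described by
\[
R_n(s)=S(s,0)\sum_{l>n}(\Pi_l^+-\Pi_l^-)\,S(0,s).
\]
We write $\simeq$ for equality up to $O(n^{-2})$ in trace norm.

Let $\zeta$ be a smooth function. The moduli of the Fourier matrix elements of $[\zeta,Q_n]K^{-j}$ sum to $O(n^{-j})$, since these elements straddle the cutoff. For $Q_n\zeta K^{-j}$ and $\zeta Q_nK^{-j}$ with $j\ge2$, they sum to $O(n^{1-j})$. A factor $(1-\partial_x^2)^{-1/2}$ on either side gains a further $1/n$. These sums bound the trace norms. Thus
\[
Y_n[W,\Delta]=[X,J_n]
\]
is $O(1/n)$, and it becomes $O(n^{-2})$ when multiplied on either side by an operator of order $-1$. Also $[X',J_n]\simeq0$. Therefore
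\begin{equation}\label{conj}
\cA J_n\cA^{-1}=J_n+[\cA,J_n]\cA^{-1}\simeq J_n+Y_n[W,\Delta].
\end{equation}

Lemma \ref{shell} gives $R_n(0)\simeq J_n+Y_n[U,\Delta_\rf]$. Since $D$ commutes with $J_n$, equation \eqref{prop} shows that the form \eqref{conj} is preserved, up to $O(n^{-2})$, between break points. Any additional term $Y_n$ evolves with $D_0$ to the same accuracy, because $S-D_0$ has order $-1$. As $Y_n$ is real-linear in its arguments,
\begin{equation}\label{Rn}
R_n(s)-J_n\simeq Y_n[W(s),\Delta(s)]-\sum_{t_i<s}D_0(s-t_i)\,Y_n[\delta W_i,\delta\Delta_i]\,D_0(t_i-s).
\end{equation}
Here $\delta\Delta_0=\Delta(0)-\Delta_\rf$, and the other $\delta\Delta_i$ vanish.

Let $\rho_n(x,s)$ and $-2m_n(x,s)$ be the diagonals of the kernels of the $11$ and $12$ blocks of $R_n(s)-J_n$. Their $L^1$ norms are bounded by the trace norm. For $n'>n$, the corresponding diagonals of $R_n-R_{n'}$ are $\sum(|u_j|^2+|v_j|^2)$ and $-2\sum u_jv_j^*$, summed over the shells in between. The operator $J_n-J_{n'}$ contributes a constant density. This cancels in the first line of \eqref{cj} and drops out of the second because $\cR[\phi]=0$. Lemma \ref{shell} gives $\sum_{j\ge M}\|v_j\|^2=O(n^{-3})$. Letting $n'\to\infty$, we find that $F_1$ exists and that
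\begin{equation}\label{tail}
F_1-F_1^{(M)}=\tfrac12\int f[\rho_n(t)-\rho_n(0)]\,dx+\lambda\cR[\rho_n\phi+m_n\phi^*]+O(n^{-3}).
\end{equation}

It remains to evaluate the diagonals. The $11$ block of $Y_n$ is $[a_1,Q_n]K^{-1}$. Its $(k+q,k)$ element is
\[
\frac{W(q)}{qk}\,[Q_n(k+q)-Q_n(k)],
\]
and free evolution for a time $\tau$ multiplies this by $e^{-iq(k+q/2)\tau}$. For $|q|<k_n$ there are $|q|L/2\pi$ non-zero elements at each edge. Their midpoints $k+q/2$ are equally spaced and symmetric about $\pm k_c$. Replacing $1/k$ by $\pm1/k_c$, and treating $|q|\ge k_n$ by the same formula, costs $O(n^{-2})$, since $W(q)$ decays rapidly. The geometric sums give
\[
\rho_n(t)=\kappa[W(t)-B(t)]+O(n^{-2}),\qquad\rho_n(0)=\kappa U+O(n^{-2}).
\]
The $12$ block of $Y_n$ is $(\Delta Q_n+Q_n\Delta)K^{-2}$. Its diagonal is $2\kappa\Delta+O(n^{-2})$, because $L^{-1}\sum_{|k|>k_n}k^{-2}=\kappa+O(n^{-3})$.

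Every non-zero matrix element in the last sum of \eqref{Rn} oscillates at a frequency of at least $cn$. One integration by parts in \eqref{resp} shows that this sum contributes $O(n^{-2})$ to $\cR$. Inside $\cR$ we may therefore set
\[
\rho_n\phi+m_n\phi^*=\kappa(W\phi-\Delta\phi^*)=\kappa(V+\lambda|\phi|^2-\omega)\phi .
\]
Substitution in \eqref{tail} proves \eqref{main}.

Finally, by lemma \ref{shell} and \eqref{conj}, the projectors onto the first $M$ modes of cases II and III differ by $O(1/n)$ in trace norm. The two limits therefore agree.
\end{proof}

The first term of $-\kappa\Gamma$ is the same for all three bases. Since $\lambda=Ng$, it is the first-order change of the GP result $NF_0$ under the replacement, for $t>0$,
\begin{equation}\label{screen}
V\to\Big(1-\frac g{\pi k_c}\Big)V,\qquad g\to\Big(1-\frac g{\pi k_c}\Big)g .
\end{equation}
The virtual particles respond like a half-filled Fermi sea and screen the potential, while the missing pair amplitude restores part of the interaction. In particular, the simulated atoms feel a lattice that is too shallow. A running coupling constant alone does not correct this.

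The remaining terms depend on the basis. They amount to a spurious density $-\frac\kappa2(W-U-B)$. The part $B$ consists of dispersing pulses, which travel at velocities $\pm k_c$ and are launched by each mismatch $\delta W_i$. If $V$ is continuous at $t=0$, the initial mismatch vanishes in case IV. Up to a constant, it is $2\lambda\phi_0^2$ in case III and $V_0+2\lambda\phi_0^2$ in case II. Only the PW modes therefore imprint the whole initial trap potential on the density, even where there are no atoms. This agrees qualitatively with the tails reported in \cite{Xiong}.

The limit in case IV generally differs from that of cases II and III, because the noise represents a squeezed state instead of a coherent one. For $f=1$, norm conservation gives $c_j=\|v_j(0)\|^2$, which is zero in cases II and III.

The coefficient $\Gamma$ does not vanish in general. Consider a uniform gas and a smooth ramp
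\begin{equation}\label{example}
V=V_0+A(s)\cos qx,\qquad f=\cos qx,\qquad 0\le A(s)\le A(t)=A_0,
\end{equation}
with $q\neq0$ and $A_0>0$. Here $U=B=0$ in all three cases. As the duration $t$ of the ramp tends to zero, $\phi(t)\to\phi_0$ and the time integral $\cR$ tends to zero. Thus $\Gamma\to A_0L/4$. For a sufficiently short ramp, all three bases have an error of exactly order $1/M$.

We now remove this error. Fix $r\ge1$. Let $w$ be a smooth function on $[0,\infty)$ with $0\le w\le2$, equal to $1$ near zero and to $0$ on $[1,\infty)$, and satisfying
\begin{equation}\label{moments}
\int_0^\infty[w(y)-1]\,y^{-2p}\,dy=0,\qquad p=1,\dots,r .
\end{equation}
The \emph{weighted scheme} has $w_0=1$ and $w_{2l-1}=w_{2l}=w(l/n)$.

Such a function can be written down as follows. Take a smooth step $0\le\tilde w\le1$ which equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. The powers $y^{-2p}$ are linearly independent, so there are smooth $\beta_p$, supported in $[1,2]$, with $\int\beta_py^{-2p'}dy=\delta_{pp'}$. Put
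\begin{equation}\label{wexplicit}
w(y)=\tilde w(y)+\sum_{p=1}^r\sigma^{2p-1}\beta_p(y/\sigma)\int_0^\infty[1-\tilde w(y')]\,y'^{-2p}dy' .
\end{equation}
Then \eqref{moments} holds, and $0\le w\le1+C\sigma$ for small $\sigma>0$. The function $w$ does not depend on the potential, the coupling or the observable.

\begin{theorem}\label{weights}
(a) In case IV with a smooth protocol, the weighted scheme satisfies
\begin{equation}
\sum_{j<M}w_jc_j=F_1+O(M^{-2r-1}).
\end{equation}
(b) In each of cases II--IV, with break points allowed, its error is $O(M^{-2})$ for almost every $t$.
\end{theorem}

\begin{proof}
(a) There are no break points, and $\cA(s)=\cA_\rf$ for $s\le0$. Apply lemmas \ref{adiab} and \ref{shell} at an order $r'\ge2r+2$. By \eqref{prop},
\[
S(s,0)\Pi_l^+S(0,s)=\cA(s)\pi_l^+\cA(s)^{-1}+O(l^{-r'}).
\]
So the two vectors $\tilde Z_{\pm k_l}(s)$ lie within $O(l^{-r'})$ of the span of the evolved shell modes. Their $\sigma_3$ product is the integral of $e^{2ik_lx}$ against a function with uniformly bounded derivatives, so it is smaller than any power of $1/l$. After normalization they therefore agree with the shell modes up to a unitary $2\times2$ matrix and an error $O(l^{-r'})$. Summing over the shell, we obtain in $L^1$
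\[
\sum\big(|u_j|^2,\ |v_j|^2,\ u_jv_j^*\big)=\sum_{k=\pm k_l}\frac{\big(|a|^2,\ |b|^2,\ ab^*\big)}{\int(|a|^2-|b|^2)\,dx}+O(l^{-r'}).
\]
Each summand has an expansion in powers of $1/k$, and the odd powers cancel between $\pm k_l$. The zeroth-order term is a constant density, which drops out of \eqref{cj}. Hence
\begin{equation}\label{shellexp}
c_{2l-1}+c_{2l}=\sum_{p=1}^r\gamma_pl^{-2p}+O(l^{-2r-2}).
\end{equation}
Since $w=1$ near zero, the error of the weighted scheme is
\[
\sum_{p=1}^r\gamma_p\sum_{l\ge1}[w(l/n)-1]\,l^{-2p}+O(n^{-2r-1}).
\]
The function $[w(y)-1]y^{-2p}$, extended by zero to $y\le0$, is smooth and has integrable derivatives of all orders. By Poisson summation and \eqref{moments}, each inner sum is smaller than any power of $1/n$.

(b) Put $\nu_l=w(l/n)-w((l+1)/n)$. These numbers sum to one, are $O(1/n)$, and vanish unless $l$ is of order $n$. The error equals $\sum_l\nu_l(F_1^{(2l+1)}-F_1)$, into which we insert \eqref{main}. The remainders contribute $O(n^{-2})$. So does the term in $\Gamma$, because
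\[
\sum_l\frac{\nu_l}{l+1/2}=-\frac1n\int\frac{w'}{y}\,dy+O(n^{-2}),\qquad\int\frac{w'}y\,dy=\int\frac{w-1}{y^2}\,dy=0 .
\]
The sequence $\nu_l/(l+1/2)$ has total variation $O(n^{-2})$. Summation by parts therefore bounds the pulse term by
\[
Cn^{-2}\sum_{i}\sum_{q\ne0}\frac{|\delta W_i(q)|}{|\sin[\pi q(t-t_i)/L]|}.
\]
The square root of this series is locally integrable in $t$, since $\delta W_i(q)$ decays rapidly. The series is thus finite for almost every $t$.
\end{proof}

Equation \eqref{shellexp} also gives a very simple recipe. In case IV with a smooth protocol it implies $F_1-F_1^{(M)}=2\gamma_1/M+O(M^{-3})$. Let $M$ be an odd multiple of three. Put half a quantum in the lowest third of the modes and three quarters of a quantum in the rest. This produces $\frac32F_1^{(M)}-\frac12F_1^{(M/3)}$, whose error is $O(M^{-3})$.

Some modes must indeed receive more than half a quantum. To see this, take the uniform gas and label its SCB modes by $k$. Allow any Gaussian noise with
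\[
\langle\alpha_k\alpha_{k'}\rangle=0,\qquad\langle\alpha_k\alpha_{k'}^*\rangle=\tfrac12P_{kk'},\qquad0\le P\le1,\qquad{\rm Tr}\,P\le M,\qquad P_{00}=1 .
\]
The subtraction in \eqref{est} is made in the eigenbasis of $P$. This class includes every set of $M$ orthonormal combinations of quasi-particle modes that contains the condensate mode, as well as every tapered cutoff with weights at most one.

\begin{theorem}\label{nogo}
There are a smooth lattice ramp $V$, a smooth $f$ and a constant $c>0$ with the following property. For every $M$ and every such $P$, some common translate of $V$ and $f$ makes the order-$N^0$ term of the TWA differ from $F_1$ by at least $c/M$.
\end{theorem}

\begin{proof}
Take the ramp \eqref{example} with $\Gamma>0$. For $f=\cos qx$, reflection symmetry gives $c_k=c_{-k}$. By \eqref{shellexp} and theorem \ref{law}, $k^2c_k$ tends to a positive limit. For $f=1$ we have $c_k=\|v_k(0)\|^2$, which is positive for all $k\ne0$. Hence, for $f=C+\cos qx$ with $C$ large, $c_k\ge c'/k^2$ for all $k\neq0$.

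Expression \eqref{cj} is a bounded Hermitian form in the mode, so the order-$N^0$ term is $\sum P_{kk'}c_{k'k}$, with $c_{kk}=c_k$. A translation by $x_0$ multiplies $c_{k'k}$ by $e^{i(k-k')x_0}$ and leaves $F_1$ unchanged. Averaged over $x_0$, the term therefore falls short of $F_1$ by
\[
\sum_{k\ne0}(1-P_{kk})c_k\ge c'\sum_{k\ne0}\frac{1-P_{kk}}{k^2}\ge\frac cM .
\]
The last step uses $0\le P_{kk}\le1$ and $\sum P_{kk}\le M$.
\end{proof}

We finally compare with the quantum gas itself. Let $F_{\rm ex}$ be the exact expectation of the observable under
\[
\hat H=\int\hat\Psi^\dagger\left(-\tfrac12\partial_x^2+V\right)\hat\Psi\,dx+\frac g2\int\hat\Psi^{\dagger2}\hat\Psi^2dx,
\]
with no cutoff. The initial state is the one that case IV is meant to sample, namely the vacuum of all the SCB modes, displaced by $\sqrt N\phi_0$.

\begin{theorem}\label{exact}
With break points allowed, $F_{\rm ex}=NF_0+F_1+O(1/N)$, where $F_1$ is the limit in case IV. Consequently, for SCB modes and a smooth protocol,
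\begin{align}
F_{\rm TW}-F_{\rm ex}&=-\frac{L\Gamma}{\pi^2M}+O\Big(\frac1{M^2}+\frac{M^2}N\Big)&&\text{(conventional)},\\
F_{\rm TW}-F_{\rm ex}&=O\Big(\frac1{M^{2r+1}}+\frac{M^2}N\Big)&&\text{(weighted)}.
\end{align}
\end{theorem}

The first statement is proved in the appendix. The other two then follow from lemma \ref{expand} and theorems \ref{law} and \ref{weights}.

With $M\sim N^{1/(2r+3)}$, the weighted scheme has an error per particle of $O(N^{-2+2/(2r+3)})$. For any $\delta>0$, a large enough $r$ thus gives accuracy $O(N^{-2+\delta})$ with at most $N^\delta$ modes. When $\Gamma\ne0$, the truncation term of the conventional scheme becomes this small only for $M\gtrsim N^{1-\delta}$.

These statements are asymptotic in $M$ at fixed $L$ and $t$, and they concern ensemble averages without sampling error. They do not cover Hermite functions on the infinite line or damping rates at long times. The PW cutoff used in \cite{Xiong} lies below the chemical potential, so our comparison with those simulations is only qualitative. For a sudden trap displacement we have proved the rate $M^{-2}$ of theorem \ref{weights}(b), and not an arbitrary power.

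\section{Conclusion}\label{conc}

We have derived the leading error caused by restricting the vacuum noise of a 1D truncated Wigner simulation to $M$ modes. It consists of the screening \eqref{screen}, which is common to PW, trap and SCB modes, and of an explicit spurious density which distinguishes them. SCB modes avoid the initial density pulses but still converge only as $1/M$. In general, no other selection of half-filled quasi-particle modes converges faster. Weighting the noise does give faster convergence. For smooth protocols it yields any prescribed power of $1/M$, and a number of modes that grows as an arbitrarily small power of $N$ reproduces the exact density per particle almost to order $N^{-2}$.

\appendix
\section{Comparison with the many-body dynamics}

We use the coherent-state method \cite{Hepp,Ammari}, a pair-excitation kernel \cite{GMM}, and energy estimates of the type used in \cite{LNS}. Put $\epsilon=N^{-1/2}$, $h=T+W$ and $\hat\Psi=\sqrt N\phi+\hx$. After the displacement and a phase are removed, the state $\Phi_\epsilon$ evolves with $\cH=H_2+\epsilon H_3+\epsilon^2H_4$, where
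\begin{gather*}
H_2=\int\left[\hx^\dagger h\hx+\tfrac12(\Delta\hx^{\dagger2}+\Delta^*\hx^2)\right]dx,\\
H_3=\lambda\int(\phi\,\hx^{\dagger2}\hx+\phi^*\hx^\dagger\hx^2)\,dx,\qquad H_4=\frac\lambda2\int\hx^{\dagger2}\hx^2dx .
\end{gather*}
Let $\Phi_0$ be the solution for $\epsilon=0$ with the same initial state. Define
\[
\cN=\int\hx^\dagger\hx\,dx,\qquad\cK=1+\cN+\int\partial_x\hx^\dagger\partial_x\hx\,dx,\qquad\|\Phi\|_\cK=\|\cK^{1/2}\Phi\| .
\]
We call $\Phi$ \emph{regular} if $\|(1+\cN)^j\Phi\|_\cK<\infty$ for all $j$.

For bounded $\zeta$ we have
\begin{align}
\Big|\Big\langle\Phi,\int\zeta\hx^2dx\,\Phi'\Big\rangle\Big|&\le C\|(1+\cN)^{1/2}\Phi\|\,\|\Phi'\|_\cK,\label{A1}\\
\Big|\Big\langle\Phi,\int\zeta\hx^\dagger\hx^2dx\,\Phi'\Big\rangle\Big|&\le C\|\cN^{1/2}\Phi\|\,\|H_4^{1/2}\Phi'\|,\label{A2}\\
|\langle\Phi,O\Phi'\rangle|&\le C\|(1+\cN)\Phi\|_\cK\|\Phi'\|_\cK .\label{A3}
\end{align}
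Here $O=\int\zeta\hx^{\dagger p}\hx^{p'}dx$ with $p,p'\le2$. For \eqref{A1}, expand one field in plane waves and use $\sum_k(1+k^2)^{-1}<\infty$. Inequality \eqref{A2} is the Cauchy-Schwarz inequality. The 1D Sobolev inequality gives $H_4\le C\cN\cK$, and \eqref{A3} follows by Cauchy-Schwarz in each sector of fixed $\cN$.

\emph{Step 1: $\Phi_0$ and $\dot\Phi_0$ are regular.} We identify operators with their kernels, and use Sobolev spaces of kernels in the two variables $(x,x')$. The vector $\Phi_0=c(s)\exp(\frac12\hx^\dagger z\hx^\dagger)|0\rangle$ solves the quadratic problem if $i\dot c=\frac12c\int\Delta^*z(x,x)\,dx$ and the symmetric kernel $z$ obeys
\begin{equation}\label{ric}
i\dot z=hz+zh+\Delta+z\Delta^*z .
\end{equation}
The initial kernel is defined by $z_0u_j^*=v_j^*$. It satisfies $\|z_0\|_{\rm op}<1$ and $z_0\phi_0=0$.

Let $G_0$ be the right-hand side of \eqref{ric} at $s=0-$. The graph $\{(z_0\psi,\psi):\psi\perp\phi_0\}$ is invariant under the projected Bogoliubov flow, so $G_0$ vanishes between smooth functions orthogonal to $\phi_0$. Since $h\phi_0=\lambda\phi_0^3$, we have $G_0\phi_0=\lambda(1+z_0)\phi_0^3$. Thus $G_0$ is bounded and has rank at most two. It follows that $(1+k^2+k'^2)(z_0)_{kk'}$ is the matrix of a bounded operator. Summing first over $k'$ and then over $k$ shows that $z_0\in H^1$. Then $G_0\in H^1$ as well.

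The only singular term in \eqref{ric} is the kernel $\Delta(x)\delta(x-x')\in H^{-1}$. Add to $z$ the kernel
\[
\left(1-\tfrac12\partial_x^2-\tfrac12\partial_{x'}^2\right)^{-1}\Delta(x)\delta(x-x'),
\]
which lies in $H^1$ together with its time derivative. The sum obeys an equation whose source is in $H^1$. Since $\|z\Delta^*z\|_{H^1}\le C\|z\|_{\rm op}\|z\|_{H^1}$, this equation is locally solvable in $H^1$. Equation \eqref{ric} says that $S$ transports the graph of $z$. As $S$ is boundedly invertible and conserves the $\sigma_3$ form, $\|z\|_{\rm op}$ stays uniformly below one. Gronwall's inequality then bounds $z$ in $H^1$ on $[0,t]$.

Next consider the linear equation
\begin{equation}\label{lin}
i\dot y=hy+yh+z\Delta^*y+y\Delta^*z+\zeta(x,s)\delta(x-x')+y_1(s),
\end{equation}
with $\zeta$ smooth in $x$ and piecewise smooth in $s$, and $y_1$ bounded in $H^1$. Apart from the kinetic energy, its coefficients act boundedly on $H^{1}$ and $H^{-1}$. Solutions are therefore unique in $H^{-1}$. The same subtraction shows that data in $H^1$ give a solution bounded in $H^1$.

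The derivative $\dot z\in H^{-1}$ solves \eqref{lin} with $\zeta=\dot\Delta$ and $y_1=\dot Wz+z\dot W+z\dot\Delta^*z$. Its value at $0-$ is $-iG_0\in H^1$. Its jumps are $-i(\delta V\,z+z\,\delta V)\in H^1$, where $\delta V$ is the jump of the potential. So $\dot z$ is bounded in $H^1$.

Because $\|z\|_{\rm op}<1$ and $z$ is Hilbert-Schmidt, all moments of $\cN$ in $\Phi_0$ are bounded. Also $\hx(x)\Phi_0=\int z(x,x')\hx^\dagger(x')dx'\,\Phi_0$. Hence every vector
\begin{equation}\label{theta}
\left(y_0+\tfrac12\hx^\dagger y\hx^\dagger\right)\Phi_0,\qquad y_0\in\mathbb C,\quad y\in H^1,
\end{equation}
is regular. This includes $\Phi_0$ and $\dot\Phi_0$, with bounds that are uniform on $[0,t]$.

For fixed $\epsilon$, the vector $\Phi_\epsilon$ is regular too. Indeed, $\hat H$ conserves the particle number, the energy in each number sector changes by at most a constant times that number, and smooth displacements preserve regularity.

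\emph{Step 2: an energy estimate.} The difference $\Xi=\Phi_\epsilon-\Phi_0$ satisfies $i\dot\Xi=\cH\Xi+\Upsilon$ and $\Xi(0)=0$, where $\Upsilon=(\epsilon H_3+\epsilon^2H_4)\Phi_0$. By step 1 and \eqref{A3}, the vectors $\Upsilon$, $\dot\Upsilon$ and $\cN\Upsilon$ are $O(\epsilon)$ in the norm dual to $\|\cdot\|_\cK$.

By \eqref{A1} and \eqref{A2}, there is a constant $C_0$ such that $\cH+C_0(1+\cN)$ is bounded above and below by positive multiples of $\cK+\epsilon^2H_4$, uniformly in $\epsilon\le1$. The forms $\dot\cH$ and $i[\cH,\cN]$ are bounded by a multiple of the same operator. Put
\[
E=\langle\Xi,[\cH+C_0(1+\cN)]\Xi\rangle+2\,{\rm Re}\langle\Xi,\Upsilon\rangle+C_1\epsilon^2 .
\]
For large $C_1$, this is comparable to $\langle\Xi,(\cK+\epsilon^2H_4)\Xi\rangle+\epsilon^2$. Its derivative is
\[
\dot E=\langle\Xi,(\dot\cH+iC_0[\cH,\cN])\Xi\rangle+2\,{\rm Re}\langle\Xi,\dot\Upsilon\rangle+2C_0\,{\rm Im}\langle\Xi,(1+\cN)\Upsilon\rangle\le CE .
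\]
At a break point, $E$ changes by at most a constant factor. Gronwall's inequality gives
\begin{equation}\label{energy}
\|\Xi\|_\cK\le C\epsilon,\qquad\|H_4^{1/2}\Xi\|\le C .
\end{equation}
To justify the differentiation, first project the equation for $\Xi$ onto finitely many plane waves and particles. The projection commutes with $\cN$, so the calculation is unchanged. The bound passes to a weak limit. That limit is $\Xi$, because the difference of two finite-energy solutions has constant norm.

\emph{Step 3: the observable.} The function $\eta=\epsilon^{-1}\langle\Phi_\epsilon,\hx\Phi_\epsilon\rangle$ vanishes initially. By the Heisenberg equation, it solves the equation preceding \eqref{resp} with the source $\lambda\langle2\phi\hx^\dagger\hx+\phi^*\hx^2+\epsilon\hx^\dagger\hx^2\rangle$. We thus have the exact identity
\begin{equation}\label{ident}
F_{\rm ex}-NF_0=\cB(\Phi_\epsilon,\Phi_\epsilon)+\epsilon\lambda\cR\big[\langle\Phi_\epsilon,\hx^\dagger\hx^2\Phi_\epsilon\rangle\big],
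\end{equation}
where
\[
\cB(\Phi,\Phi')=\langle\Phi(t),\hat f\Phi'(t)\rangle+\int_0^t\langle\Phi,\hat q\Phi'\rangle\,ds .
\]
Here $\hat f=\int f\hx^\dagger\hx\,dx$, and
\[
\hat q=\int\left[\zeta_1\hx^\dagger\hx+\tfrac12(\zeta_2\hx^{\dagger2}+\zeta_2^*\hx^2)\right]dx,\qquad\zeta_1=4\lambda\,{\rm Im}(\chi^*\phi),\qquad\zeta_2=2i\lambda\chi\phi .
\]

In the last term of \eqref{ident}, insert $\Phi_\epsilon=\Phi_0+\Xi$. The part without $\Xi$ vanishes, since $\Phi_0$ contains only even particle numbers. The cross terms of the expectation are $O(\epsilon)$ by \eqref{A3}. The part quadratic in $\Xi$ is $O(\epsilon)$ by \eqref{A2} and \eqref{energy}. The last term of \eqref{ident} is therefore $O(\epsilon^2)$. Also $\cB(\Xi,\Xi)=O(\epsilon^2)$, by \eqref{A1}.

To bound $\cB(\Phi_0,\Xi)$, solve backwards in time
\[
i\dot\Theta=H_2\Theta-i\hat q\Phi_0,\qquad\Theta(t)=\hat f\Phi_0(t).
\]
A vector of the form \eqref{theta} does this if $y(t)=fz+zf$ and $y$ solves \eqref{lin} with $\zeta=-i\zeta_2$ and $y_1=-i(\zeta_1z+z\zeta_1+z\zeta_2^*z)$. The scalar $y_0$ is then found by integrating diagonal values of $H^1$ kernels, and it is bounded. So $\Theta$ is regular, even and independent of $\epsilon$. Differentiating $\langle\Theta,\Xi\rangle$ gives
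\[
\cB(\Phi_0,\Xi)=-i\int_0^t\langle\Theta,(\epsilon H_3+\epsilon^2H_4)\Phi_\epsilon\rangle\,ds .
\]
By parity $\langle\Theta,H_3\Phi_0\rangle=0$. Equations \eqref{A3} and \eqref{energy} then give $\cB(\Phi_0,\Xi)=O(\epsilon^2)$. We have shown that $F_{\rm ex}=NF_0+\cB(\Phi_0,\Phi_0)+O(1/N)$.

Finally, $\Phi_0$ is the vacuum of the evolved modes. In this state $\langle\hx^\dagger\hx\rangle=\sum|v_j|^2$ and $\langle\hx^2\rangle=\sum u_jv_j^*$. Both series converge absolutely in $L^1$, by lemma \ref{shell}. Put $\varrho_M=\sum_{j<M}(|u_j|^2-|v_j|^2)$. Comparison with \eqref{cj} gives
\[
F_1-\cB(\Phi_0,\Phi_0)=\lim_{M\to\infty}\Big\{\tfrac12\int f[\varrho_M(t)-\varrho_M(0)]\,dx+\lambda\cR[\varrho_M\phi]\Big\}.
\]
The relation \eqref{complete} is preserved by $S$. Together with \eqref{Rn} and lemma \ref{shell}, it gives $\varrho_M(s)=M/L+O(1/M)$ in $L^1$, uniformly in $s$. The constant drops out, so the limit is zero. This proves theorem \ref{exact}.\hfill$\square$

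\section*{References}
\begin{thebibliography}{99}
\bibitem{Fertig} Fertig C D \emph{et al} 2005 \emph{Phys. Rev. Lett.} {\bf 94} 120403
\bibitem{Steel} Steel M J \emph{et al} 1998 \emph{Phys. Rev.} A {\bf 58} 4824
\bibitem{Sinatra} Sinatra A, Lobo C and Castin Y 2002 \emph{J. Phys. B: At. Mol. Opt. Phys.} {\bf 35} 3599
\bibitem{Polkovnikov} Polkovnikov A 2003 \emph{Phys. Rev.} A {\bf 68} 053604
\bibitem{Blakie} Blakie P B, Bradley A S, Davis M J, Ballagh R J and Gardiner C W 2008 \emph{Adv. Phys.} {\bf 57} 363
\bibitem{RI} Ruostekoski J and Isella L 2005 \emph{Phys. Rev. Lett.} {\bf 95} 110403
\bibitem{Xiong} Xiong B, Yang T and Benedict K A 2010 arXiv:1002.1740
\bibitem{Ng} Ng K L, Kruk M B and Deuar P 2026 arXiv:2603.02152
\bibitem{Moss} Moss I G 2026 arXiv:2608.16486
\bibitem{Ernst} Ernst T, Hallwood D W, Gulliksen J, Meyer H-D and Brand J 2011 arXiv:1104.2627
\bibitem{Jeszenszki} Jeszenszki P, Luo H, Alavi A and Brand J 2018 arXiv:1806.11268
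\bibitem{Ammari} Ammari Z and Breteaux S 2009 arXiv:0906.3047
\bibitem{Rosenzweig} Rosenzweig M 2019 arXiv:1912.07585
\bibitem{Bossmann} Bo{\ss}mann L, Petrat S, Pickl P and Soffer A 2019 arXiv:1912.11004
\bibitem{Parker} Parker L and Fulling S A 1974 \emph{Phys. Rev.} D {\bf 9} 341
\bibitem{Howland} Howland J S 1989 \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} {\bf 50} 309
\bibitem{Nenciu} Nenciu G 1993 \emph{Commun. Math. Phys.} {\bf 152} 479
\bibitem{Richardson} Richardson L F and Gaunt J A 1927 \emph{Phil. Trans. R. Soc.} A {\bf 226} 299
\bibitem{CastinDum} Castin Y and Dum R 1998 \emph{Phys. Rev.} A {\bf 57} 3008
\bibitem{Bourgain} Bourgain J 1993 \emph{Geom. Funct. Anal.} {\bf 3} 107
\bibitem{Hepp} Hepp K 1974 \emph{Commun. Math. Phys.} {\bf 35} 265
\bibitem{GMM} Grillakis M G, Machedon M and Margetis D 2009 arXiv:0904.0158
\bibitem{LNS} Lewin M, Nam P T and Schlein B 2015 \emph{Am. J. Math.} {\bf 137} 1613
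\end{thebibliography}

\end{document}
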